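\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Non-Supersymmetric Throats with No Relevant Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-supersymmetric warped throats are usually protected by a global symmetry, which forbids their relevant operators and must be respected by the rest of the compactification. We construct throats that need no such symmetry. They are quotients of $AdS_5\times T^{1,1}$ by freely acting non-abelian groups, accompanied by an $SL(2,\Z)$ monodromy. In the supergravity limit every non-trivial scalar primary, single-trace or multi-trace, has dimension at least $2\sqrt{10}-2\approx4.32$. There are thus neither relevant nor marginal operators. No free quotient of $T^{1,1}$ or $S^5$ has a larger gap. A weakly coupled variant still has no relevant operators, and supports a duality cascade which generates an exponential hierarchy. If one also asks for a smooth Klebanov-Strassler tip, we show that a global symmetry of order at least four is needed, and that $\Z_4$ suffices. We do not establish compact embeddings or non-perturbative stability.
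\end{abstract}

\section{Introduction}

A warped throat converts a moderate distance in the extra dimensions into an exponentially large ratio of energy scales \cite{RS}, and type IIB flux compactifications contain such throats \cite{HV,GKP}. Without supersymmetry it is hard to keep them long. The physics at the ultraviolet end sources every operator of the dual field theory that it is allowed to. A relevant operator then grows towards the infrared and ends the geometry early.

The known remedy is symmetry. Strassler \cite{Strassler} pointed out that a gauge theory at large 't Hooft coupling can be free of global singlet relevant operators (GSROs). Kachru, Simi\'c and Trivedi \cite{KST} found non-supersymmetric orbifolds of $AdS_5\times S^5$ and of the Klebanov-Strassler (KS) solution \cite{KS} with this property; see also \cite{Brust}. These theories do contain relevant operators. The hierarchy survives only if the whole compactification preserves a group under which all of them are charged. In the compact example of \cite{KST} this is a non-abelian permutation group together with two $\Z_2$'s. Singlet marginal operators, including double-trace ones, are present as well.

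Here we remove the need for a symmetry. The idea is to put the transformations which forbid the dangerous operators into the orbifold group, so that these operators cease to exist. The difficulty is that the group must still act freely, since fixed loci carry light modes of their own. On $S^5$ one cannot remove everything in this way. Collins, Jafferis, Vafa, Xu and Yau \cite{CJVXY} showed that every free quotient of $S^5$ retains a harmonic of degree four, and this gives a scalar of dimension $4$. They noted that all the known analytically controlled examples have relevant or marginal operators, and asked whether a CFT in $d>2$ can have neither. Such theories are called dead-end CFTs \cite{Nakayama}.

We will find that $T^{1,1}$ has enough room. Our results, all in the supergravity limit, are as follows.

\medskip\noindent
1) There is an infinite family of smooth non-supersymmetric backgrounds $AdS_5\times T^{1,1}/\Gamma$, with a duality monodromy of order three, in which the lightest non-trivial scalar primary has dimension
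\begin{equation}\label{gap}
\Delta_*=2\sqrt{10}-2\approx 4.32 .
\end{equation}
This counts all operators, charged or neutral, single-trace or multi-trace. No free quotient of $T^{1,1}$ does better.

\medskip\noindent
2) With monodromy $-1$ the string coupling can be weak. The only scalar primaries below $\Delta_*$ are then two complex marginal operators. The Klebanov-Tseytlin cascade \cite{KT} descends to these quotients, and gives an exponentially long throat without any protecting symmetry.

\medskip\noindent
3) A free quotient of the full KS solution always has relevant operators. A global symmetry which forbids them all has order at least four. There are non-supersymmetric quotients for which $\Z_4$ is enough.

\medskip
To our knowledge, the first family gives the first $AdS_5$ solutions of type IIB supergravity in which every Kaluza-Klein (KK) scalar has $m^2>0$. It answers the question of \cite{CJVXY} for $d=4$ at large $N$. We make no claim that an exact CFT exists at finite $N$, where tunneling must be considered.\footnote{There is related work in $d=3$. The constructions of \cite{BR,GP} address operators invariant under a global symmetry. The orientifold vacua of \cite{DGKT} provide candidate dead-end theories, whose validity has been debated; see \cite{VRZ}. The recent solutions of \cite{Aikot} have a large gap for spin two operators, which is a different property from the one studied here.}

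Several ingredients are borrowed. The exchange of the two spheres of $T^{1,1}$ was used as a global symmetry in \cite{KST}. Our groups are metacyclic groups familiar from the theory of spherical space forms \cite{Wolf}, and a group of this kind was used on $S^5$ in \cite{CJVXY} to raise the first eigenvalue of the Laplacian. Freezing the axio-dilaton by a monodromy is the S-fold construction of \cite{GER,AT}. What is new is a free action on $T^{1,1}$ which combines these ingredients, and the analysis of its complete scalar spectrum.

The paper is organized as follows. In \S2 we collect what we need about the spectrum on $T^{1,1}$. In \S3 we construct the orbifolds, derive (\ref{gap}) and show that it is optimal. Cascading throats are treated in \S4, and the effect of an ultraviolet cutoff in \S5. Appendices A and B contain the eigenvalue calculations for symmetric tensors and two-forms. Appendix C comments on non-perturbative decays.

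\section{An Overview of the Conifold Spectrum}

\subsection{Geometry and symmetries}

We write the conifold as
\begin{equation}
q\equiv x_1x_3+x_2x_4=0,\qquad (x_1,x_2,x_3,x_4)=(A_1B_1,\,A_1B_2,\,A_2B_2,\,-A_2B_1),
\end{equation}
where $A_i,B_j$ are the doublets of the Klebanov-Witten (KW) theory \cite{KW}. Its link $T^{1,1}$, at $\sum|x_i|^2=1$, is a circle bundle over $S^2\times S^2$, with metric
\begin{equation}
ds^2=ds_1^2+ds_2^2+\eta^2,\qquad ds_i^2=\tfrac16\left(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2\right),\qquad d\eta=2J .
\end{equation}
Here $J=J_1+J_2$, and $J_i$ are the K\"ahler forms of the spheres. The AdS radius is one. The Einstein constant is $4$ for $T^{1,1}$ and $6$ for the base.

The orientation-preserving isometries form the group
\begin{equation}
{\cal G}=\big(O(4)\times U(1)_R\big)/\Z_2
\end{equation}
of unitary maps of the $x_i$ which preserve $q$ up to a phase.\footnote{An isometry extends to the cone, whose holonomy is $SU(3)$, so it is holomorphic or anti-holomorphic. In complex dimension three the latter reverse the orientation, and hence the five-form flux.} The $x_i$ have R-charge $R=1$, and all supergravity modes have integer $R$. We label $SU(2)\times SU(2)$ representations by their spins $(j,l)$.

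Elements outside the identity component of ${\cal G}$ interchange the two spheres, and we call them exchanges. The one we will use is
\begin{equation}
\sigma:\ (x_1,x_2,x_3,x_4)\to(x_2,x_3,x_4,x_1),
\end{equation}
which preserves $q$ and has determinant $-1$. The functions $c_i=\cos\theta_i$ are
\begin{equation}
c_1=|x_1|^2+|x_2|^2-|x_3|^2-|x_4|^2,\qquad c_2=|x_1|^2-|x_2|^2-|x_3|^2+|x_4|^2,
\end{equation}
so that
\begin{equation}\label{sigmaact}
\sigma:\quad c_1\to-c_2,\qquad c_2\to c_1,\qquad J_1\leftrightarrow J_2,\qquad \eta\to\eta .
\end{equation}

\subsection{Masses and dimensions}

The scalars in $AdS_5$ are of three kinds \cite{KRvN,Ceresole,GM}, with $m^2=\Delta(\Delta-4)$ in each case.

\medskip\noindent
1) A function with Laplace eigenvalue $H$ gives an axio-dilaton mode with $m^2=H$. It also gives two mixtures of the metric and the four-form, with $m^2=H+16\pm8\sqrt{H+4}$, or
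\begin{equation}\label{fn}
\Delta=\sqrt{H+4}+6,\qquad \Delta=\sqrt{H+4}-2 .
\end{equation}
The second of these is absent for the constant function.

\medskip\noindent
2) A co-closed two-form with $*dY=i\mu Y$ gives a mode of the complex two-form potential with $m^2=\mu(\mu+4)$. Harmonic forms have $\mu=0$.

\medskip\noindent
3) A transverse traceless tensor with Lichnerowicz eigenvalue $\lambda$ gives a metric mode with $m^2=\lambda-8$.

\medskip
We refer to single-particle states as single-trace operators throughout. Two facts will be taken from the tables of \cite{Ceresole} (see also \cite{Baumann}). First, the only single-trace operators with $\Delta<2$, of any spin, are $\Tr(A_iB_j)$ and their conjugates, in the $(\frac12,\frac12)$. Second, the only single-trace scalars with $R=2$ and $\Delta<4$ are chiral primaries of dimension $3$, in the $(0,0)$ and the $(1,1)$. The second fact is used only in \S4.2.

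We also use two consequences of ${\cal N}=1$ unitarity \cite{DP}. The first is that every operator of the KW theory obeys
\begin{equation}\label{bps}
\Delta\ge\tfrac32|R| .
\end{equation}
The second concerns operators with spin. A superconformal primary of Lorentz spin $(s_1,s_2)$ either has $\Delta\geq2+s_1+s_2$, or is (anti-)chiral with $\Delta=\frac32|R|$. Consider a single-trace operator with non-zero spin and $\Delta<\frac52$. If it is a superconformal primary it must be (anti-)chiral, with $\Delta=\frac32$ since $R$ is an integer. If it is a descendant, its primary has $\Delta<2$. Either way its multiplet starts below dimension $2$, and so is that of $\Tr(AB)$ or its conjugate. Thus \emph{every single-trace operator with spin and with $\Delta<\frac52$ lies in the $(\frac12,\frac12)$.}

\subsection{The R-neutral modes}

A bosonic mode with $R=0$ is built from $\eta$ and tensors on $S^2\times S^2$. Its spins are therefore integers, and the Casimir
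\begin{equation}
H=6\big[j(j+1)+l(l+1)\big]
\end{equation}
equals $0$ for $(0,0)$, $12$ for $(1,0)$ and $(0,1)$, $24$ for $(1,1)$, and at least $36$ otherwise. On functions, $H$ is the Laplace eigenvalue.

The singlets, $H=0$, are:
\begin{equation}\label{singlets}
\begin{array}{l|c|c}
\text{mode}&\Delta&\text{parity under }\sigma\\ \hline
ds_1^2-ds_2^2&2&-\\
ds_1^2+ds_2^2-4\eta^2&6&+\\
\text{volume}&8&+\\
\text{two-form }J_1-J_2&4&-\\
\text{constant axio-dilaton}&4&+
\end{array}
\end{equation}
The first is dual to $\Tr(|A|^2-|B|^2)$ \cite{GM}, and we call it the Betti scalar. The dimensions at $H=12$ will not be needed, since that whole sector will be projected out. For $H\ge24$ the appendices establish the following.

\medskip\noindent
$\bullet$ Every transverse traceless mode has $\Delta>2+\sqrt6\approx4.45$ (appendix A).

\medskip\noindent
$\bullet$ Every two-form mode has $\Delta>5$, apart from one $(1,1)$ multiplet with $\Delta=4$. The component of this multiplet which is independent of $\phi_1$ and $\phi_2$ is even under $\sigma$ (appendix B).

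\section{The Duality-Twisted Orbifolds}

\subsection{Constructing the backgrounds}

Choose a prime $p\equiv1$ mod $4$, an integer $u$ with $u^2\equiv-1$ mod $p$, and a multiple $n$ of $8$ which is not divisible by $p$. With $\zeta=e^{2\pi i/p}$ and $\gamma=e^{2\pi i/n}$, define two elements of ${\cal G}$,
\begin{equation}
t={\rm diag}(\zeta,\zeta^{u},\zeta^{-1},\zeta^{-u}),\qquad g=\gamma\,\sigma .
\end{equation}
They satisfy $t^p=g^n=1$ and $gtg^{-1}=t^u$, and generate a group
\begin{equation}
\Gamma_{p,n}=\Z_p\rtimes\Z_n .
\end{equation}
The element $g^4=\gamma^4$ is a pure R-symmetry rotation.

The action on $T^{1,1}$ is free, because no element $t^ag^b\neq1$ has eigenvalue $1$ on $\mathbb{C}^4$. To see this, suppose first that $b$ is a multiple of $4$. The element is then $\gamma^bt^a$. Since $p$ and $n$ are coprime, it has eigenvalue $1$ only if $\gamma^b=1$ and $t^a=1$. For other $b$ we have $u^b\not\equiv1$ mod $p$, and the identity $t^cg^bt^{-c}=t^{c(1-u^b)}g^b$ shows that the element is conjugate to $\gamma^b\sigma^b$. If $b$ is odd, the order of $\gamma^b$ is divisible by $8$, while the eigenvalues of $\sigma^b$ are fourth roots of unity. If $b\equiv2$ mod $4$, the order of $\gamma^b$ is divisible by $4$, while the eigenvalues of $\sigma^b$ are $\pm1$. In neither case can the product be $1$.

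We let $t$ act purely geometrically, and accompany $g$ by a duality $U\in SL(2,\Z)$ which fixes the axio-dilaton $\tau$ and has $U^n=1$. Then $U$ multiplies a fluctuation by $e^{iy\varphi}$, where $\varphi$ is a fixed angle. The charge $y$ is $0$ for the metric and the four-form, $\pm1$ for the two-forms, and $\pm2$ for $\delta\tau$. We consider two families:
\begin{equation}
\begin{array}{lllll}
\text{I}: & U\text{ of order }3, & \varphi=\pm2\pi/3, & \tau=e^{2\pi i/3}, & 24\,|\,n,\ \ n\ge48,\\[2pt]
\text{II}: & U=-1, & \varphi=\pi, & \tau\text{ arbitrary}, & 8\,|\,n,\ \ n\ge16 .
\end{array}
\end{equation}
The smallest member of family I has $p=5$, $u=2$ and $n=48$. In family II, $U$ is the perturbative symmetry $\Omega(-1)^{F_L}$. We take the five-form flux $N$ on the covering space to be a large multiple of $pn$, so that it descends to the quotient.\footnote{Shifts of order one in the quantization of the flux, such as occur for S-folds \cite{AT}, do not affect the supergravity limit.}

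We must check that the group acts on the fermions. Since $p$ is odd, $t$ has a unique lift of order $p$, and by uniqueness this lift obeys the same conjugation relation. The combination of $g$ and $U$ has two lifts, differing by $(-1)^F$. Let $\hat g$ be either one, and let $\chi$ be the phase by which it multiplies the supercharge. The holomorphic three-form ${\rm Res}\,(d^4x/q)$ is bilinear in the parallel spinor of the cone, and $g$ multiplies it by $-\gamma^2$. The supercharge has $|y|=\frac12$. Hence, up to complex conjugation,
\begin{equation}\label{chi}
\chi^2=-\gamma^2e^{\pm i\varphi},
\end{equation}
where the sign in the exponent depends on conventions and will not matter. It follows that $\chi^n=1$ in both families. So $\hat g^n$ is $1$ rather than $(-1)^F$, and the lift is consistent.

Equation (\ref{chi}) also shows that supersymmetry is completely broken. A surviving supercharge would require $\gamma^2=-e^{\mp i\varphi}$. The right side is a sixth root of unity, whereas $\gamma^2$ has order $n/2\ge8$.

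\subsection{Operator analysis}

We work at large radius with $p$ and $n$ fixed. Since the action is free, strings and branes which wind around the quotient are heavy. The light single-trace operators are the invariant KK modes of $AdS_5\times T^{1,1}$, with unchanged dimensions \cite{KaSi}. Multi-trace operators are products of these, and their dimensions add.

Let us begin with the action of $t$ on small representations. On the $(\frac12,\frac12)$ its eigenvalues are $\zeta^{\pm1}$ and $\zeta^{\pm u}$, so nothing is invariant. It rotates the two spheres by angles $2\pi(1\pm u)/p$, and so multiplies a state of integer weights $(m_1,m_2)$ by $\zeta^{m_1(1+u)+m_2(1-u)}$. None of $1\pm u$, $2$ and $2u$ vanishes mod $p$. Therefore, in the $(1,0)$, $(0,1)$ and $(1,1)$, only the state of weight zero is invariant. These three states transform under $SO(4)$ like $c_1$, $c_2$ and $c_1c_2$. From (\ref{sigmaact}), the element $\sigma^2\in SO(4)$ acts on them as
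\begin{equation}\label{sq}
\sigma^2=-1\ \ \text{in the }(1,0)\text{ and }(0,1),\qquad \sigma^2=+1\ \ \text{in the }(1,1).
\end{equation}
This is a statement about representations, and holds for every type of field.

Now consider family I. A bosonic mode is invariant under $g^4$, which is accompanied by $U^4=U$, only if
\begin{equation}
\frac{4R}{n}\pm\frac y3\in\Z .
\end{equation}
If $R\neq0$ this requires $|R|\ge n/12\ge4$, and (\ref{bps}) gives $\Delta\ge6$. If $R=0$ it requires $y=0$, which removes all R-neutral modes of the two-forms and the axio-dilaton.

We are left with the R-neutral modes of the metric and the four-form, on which $g$ acts simply as $\sigma$. There are four cases.

\medskip\noindent
1) $H=0$. The Betti scalar is odd and is projected out. The other two modes have dimensions $6$ and $8$.

\medskip\noindent
2) $H=12$. Nothing survives, by (\ref{sq}).

\medskip\noindent
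3) $H=24$. The only $t$-invariant function is $c_1c_2$, which would give $\Delta=\sqrt{28}-2\approx3.29$. It is odd under $\sigma$ and is projected out. The transverse traceless modes have $\Delta>2+\sqrt6$.

\medskip\noindent
4) $H\ge36$. By (\ref{fn}), functions give $\Delta\ge\sqrt{40}-2=\Delta_*$. The bound is attained by the invariant function
\begin{equation}\label{lightest}
P_2(c_1)+P_2(c_2),
\end{equation}
where $P_2$ is the Legendre polynomial. The transverse traceless modes again have $\Delta>2+\sqrt6>\Delta_*$.

\medskip
Finally we turn to multi-trace scalars, whose factors may carry spin. A single-trace operator with spin and with $\Delta<\frac52$ lies in the $(\frac12,\frac12)$, and is removed by $t$. So every factor has $\Delta\geq\frac52$, and every multi-trace operator has $\Delta\ge5$.

We conclude that \emph{in family I the lightest non-trivial scalar primary has dimension $\Delta_*=2\sqrt{10}-2$. There are no relevant or marginal deformations, and every scalar in $AdS_5$ has $m^2>0$.}

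Two features of this result deserve comment.

\medskip\noindent
$\bullet$ It matters that $\sigma$ has order four on $S^2\times S^2$. The plain interchange of the spheres would remove the Betti scalar, but would keep $c_1+c_2$ and $c_1c_2$. The role of the phase $\gamma$ is to remove the fixed points and the light R-charged modes.

\medskip\noindent
$\bullet$ No scalar sits at the Breitenlohner-Freedman bound, where a small correction could make it unstable \cite{GP}. Nor are there marginal double-trace couplings, whose running is a familiar problem of non-supersymmetric orbifolds \cite{DKR}. Both are present in the throats of \cite{KST}.

\subsection{The gap cannot be raised}

Let $\Gamma\subset{\cal G}$ be any finite group acting freely on $T^{1,1}$, with any duality twist. We will use only modes with $y=0$, so the twist plays no role. Let $\Gamma_0$ be the intersection of $\Gamma$ with the identity component, and let $K_1,K_2\subset SO(3)$ be the rotation groups it induces on the two spheres.

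If $\Gamma=\Gamma_0$ the Betti scalar survives, with $\Delta=2$. Otherwise $\Gamma$ contains an exchange, and conjugation by it shows that $K_1\cong K_2$.

Suppose that $K_1$ is cyclic or dihedral. It then preserves an axis, and $P_2(\cos\theta_1)$, with $\theta_1$ measured from that axis, is invariant under $\Gamma_0$. Its image under the exchange is a function on the other sphere. The sum of the two is a non-zero $\Gamma$-invariant function with $H=36$, and gives an operator of dimension $\Delta_*$.

The remaining possibility is that $K_1$ and $K_2$ are tetrahedral, octahedral or icosahedral. Here we need a classical theorem of Hopf, Seifert and Threlfall \cite{Scott}: a finite subgroup of $SO(4)$ acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$. In particular, one of its two images in $SO(3)$ is cyclic.

The commutator subgroup $[\Gamma_0,\Gamma_0]$ lies in $SO(4)$. Its two images $[K_i,K_i]$ both contain $\Z_2\times\Z_2$, so by the theorem some non-trivial element of it fixes a point of $S^3$. An element of $SO(4)$ with a fixed vector fixes two orthonormal real vectors $e,e'$. It therefore fixes the null vector $e+ie'$, and with it a point of $T^{1,1}$. This contradicts the freeness of the action.

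Thus \emph{every free quotient of $T^{1,1}$ has a non-trivial scalar primary with $\Delta\le\Delta_*$.} For $S^5$, the invariant harmonic of \cite{CJVXY} has $H=32$, and (\ref{fn}) gives $\Delta=4$. Family I therefore has the largest scalar gap among the free quotients of either space.

\section{Generating a Hierarchy}

A throat of family I has no coupling that grows in the infrared, so it does not select an infrared scale by itself. To generate a scale we now keep a marginal coupling and let it run.

\subsection{A cascade at weak coupling}

In family II, $U^4=1$, and invariance of a bosonic mode under $g^4$ requires $R\in\frac n4\Z$. R-charged scalars again have $|R|\geq4$ and $\Delta\ge6$. The R-neutral modes of the metric and the four-form are the same as in \S3.2. Since $U^2=1$, eq.~(\ref{sq}) removes the $H=12$ sector for all bosonic fields. Two types of mode remain.

\medskip\noindent
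1) Modes of the axio-dilaton survive if they are even under $\sigma$. The constant mode is marginal, and the rest have $H\ge36$ and $\Delta>8$.

\medskip\noindent
2) Modes of the two-form survive if they are odd under $\sigma$. The harmonic form $J_1-J_2$ is odd and gives a marginal operator. The $t$-invariant component of the marginal $(1,1)$ multiplet is even, and is projected out. The rest have $\Delta>5$.

\medskip
Multi-trace operators have $\Delta\ge5$ as before. So \emph{family II has no relevant operators. It has exactly two complex marginal operators, and all other non-trivial scalar primaries have $\Delta\ge\Delta_*$.} The marginal operators descend from the two gauge couplings of the KW theory.

The solution of \cite{KT} is a warped cone over $T^{1,1}$ with constant $\tau$ and
\begin{equation}
F_3\propto M\,\eta\wedge(J_1-J_2),\qquad B_2\propto g_sM\ln(r/r_0)\,(J_1-J_2).
\end{equation}
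Its five-form flux runs as
\begin{equation}
N_{\rm eff}(r)=N+\frac{3g_sM^2}{2\pi}\ln\frac r{r_{UV}} .
\end{equation}
Both $F_3$ and $B_2$ are invariant under $SO(4)\times U(1)_R$, odd under $\sigma$, and odd under $U=-1$. The solution therefore descends to every quotient in family II. Taking $M$ to be a multiple of $pn$ ensures that the three-form flux is properly quantized there.

As in \cite{KST}, operator dimensions along the cascade are those of the conformal background, up to corrections which are small for $N_{\rm eff}\gg g_sM^2$. The two marginal perturbations only change the integration constants of the solution. The nearly conformal region then extends down to
\begin{equation}\label{hier}
\frac{r_{IR}}{r_{UV}}\sim\exp\left(-\frac{2\pi N}{3g_sM^2}\right).
\end{equation}
This is the hierarchy of \cite{GKP}, obtained with neither supersymmetry nor a protecting global symmetry.

We do not know what replaces the geometry near $r_{IR}$. It is not the deformed conifold $q=\epsilon$, since $g$ multiplies $q$ by $\gamma^2\ne1$. We now show that no other choice of group avoids this.

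\subsection{A smooth tip, and the symmetry it requires}

The subgroup of ${\cal G}$ which preserves $q=\epsilon$ is $O(4)$. If $\Gamma\subset O(4)$ acts freely on the deformed conifold, it acts freely on the $S^3$ at the tip. An element of determinant $-1$ always has a fixed vector, so $\Gamma\subset SO(4)$. The Betti scalar therefore survives, and a global symmetry is unavoidable.

By a global symmetry we mean a group $G=\widehat\Gamma/\Gamma$, where $\Gamma$ is normal in $\widehat\Gamma\subset{\cal G}$ and the elements may be accompanied by dualities. As in \cite{KST}, $G$ may be spontaneously broken at the tip. Symmetries which do not act on the geometry, such as baryon number, leave the modes used in the next paragraph invariant and cannot help.

To forbid the Betti scalar, $\widehat\Gamma$ must contain an exchange, so a finite $G$ has even order. Suppose that the order is two. Then $\widehat\Gamma$ is generated by $\Gamma$ and one exchange. By the theorem quoted in \S3.3, one of the images of $\Gamma$ in $SO(3)$ is cyclic, say the first. Measured from its axis, $\cos\theta_1$ is invariant under $\Gamma$. Adding its image under the exchange gives a $\widehat\Gamma$-invariant function with $H=12$, and hence a GSRO of dimension $2$. It follows that $|G|\ge4$.

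To attain this bound, take $n=8$ and $U=-1$ in \S3.1, and set
\begin{equation}
\widehat\Gamma=\Gamma_{p,8},\qquad \Gamma=\langle t,g^4\rangle\cong\Z_{2p},\qquad G=\Z_4 .
\end{equation}
Now $g^4=-1$, so $\Gamma\subset SO(4)$. By \S3.1 none of its non-trivial elements has eigenvalue $1$. The quotient of the KS solution is therefore smooth, with a lens space at its tip. Eq.~(\ref{chi}) gives $\chi^4=-1$, so $\hat g^4$ reverses the supercharge and supersymmetry is broken. This element is the $\Z_2$ by which the KS solution is divided in \cite{KST}. For $M$ a multiple of $8p$, $g$ is a symmetry of the cascading region, as in \S4.1.

Let us check that there are no GSROs, that is, no relevant operators invariant under $\widehat\Gamma$. Scalars with odd $R$ are removed by $g^4$, and those with $|R|\ge4$ are irrelevant. The analysis of $R=0$ in \S4.1 did not depend on $n$, and found nothing relevant. For $R=\pm2$ the candidates lie in the $(0,0)$ and the $(1,1)$, by \S2.2. On these $g^2$ acts as $\gamma^{\pm4}\sigma^2=-\sigma^2$, which by (\ref{sq}) is $-1$ on the $t$-invariant states. Lastly, a relevant multi-trace operator needs a factor with $\Delta<2$, and $\Tr(AB)$ has been projected out.

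In summary, \emph{a smooth quotient of the KS throat can be free of GSROs only with a global symmetry of order at least four, and the $\Z_{2p}$ quotients achieve this with $\Z_4$.}

\section{Cutting Off the Throat}

Suppose a throat of family I is joined at $r=r_{UV}$ to some ultraviolet physics, about which we assume only four-dimensional Poincar\'e invariance. At linear order, the source for a scalar primary of dimension $\Delta$ falls towards the infrared as $(r/r_{UV})^{\Delta-4}$. By \S3.2, every such perturbation dies out at least as fast as
\begin{equation}
(r/r_{UV})^{2\sqrt{10}-6}\approx(r/r_{UV})^{0.32}.
\end{equation}
Over fifteen decades of scale this is a factor of about $10^{-5}$. The quotient does have a $U(1)_R$ isometry, but the ultraviolet physics is free to break it. Coupling to additional free fields does not produce a relevant interaction either, since all throat operators have $\Delta\ge\frac52$ and vector operators have $\Delta\geq3$ by unitarity.

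Our derivation was in classical supergravity. In family I the string coupling is of order one, but the quotient is smooth and large in Planck units, so corrections are suppressed by powers of $N^{-1/4}$ at fixed $\Gamma$. The argument of Berkooz and Rey \cite{BR} then indicates that the vacuum persists order by order. Each tadpole can be cancelled by a small shift of the corresponding scalar, because no scalar is massless, and small corrections cannot close a finite gap. In family II the two marginal couplings can acquire additional running from loops. This vanishes as $M\to\infty$ with $g_s$ and the hierarchy (\ref{hier}) held fixed.

We have not constructed a compact space containing any of these throats. For families I and II, the remaining task is to realize the singularity and its monodromy in a stabilized compactification. One no longer has to arrange that the bulk geometry, fluxes and branes preserve a symmetry. For the throats of \S4.2 they must preserve a $\Z_4$.

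\appendix

\section{The Lichnerowicz operator on R-neutral tensors}

Let $e_a$, $a=1,\dots,4$, be the horizontal lift of an orthonormal frame on $S^2\times S^2$, and let $e_5$ be dual to $\eta$. Write $D$ and $R^B$ for the connection and curvature of the base, and $\Phi_{ab}=J(e_a,e_b)$. The tensor $\Phi$ is parallel, antisymmetric and orthogonal. The standard formulae for a circle bundle give
\begin{gather}
\nabla_ce_5=\Phi_{cb}e_b,\qquad \nabla_ce_a=D_ce_a-\Phi_{ca}e_5,\qquad \nabla_5e_a=\Phi_{ab}e_b,\\
R_{abcd}=R^B_{abcd}-\Phi_{ac}\Phi_{bd}+\Phi_{ad}\Phi_{bc}-2\Phi_{ab}\Phi_{cd},\qquad R_{a5b5}=\delta_{ab},\qquad R_{abc5}=0 .
\end{gather}
With $A,B,\ldots$ running over all five directions, the Lichnerowicz operator is
\begin{equation}
\Delta_Lh_{AB}=-\nabla^2h_{AB}-2R_{ACBD}h^{CD}+8h_{AB}.
\end{equation}

An R-neutral symmetric tensor has components $h_{ab}=k_{ab}$, $h_{a5}=v_a$ and $h_{55}=f$, which are tensors on the base. Its $L^2$ norm is $\|h\|^2=\|k\|^2+2\|v\|^2+\|f\|^2$. Define
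\begin{equation}
\kappa_{ab}=k_{ab}-f\delta_{ab},\qquad k^\Phi_{ab}=\Phi_{ac}\Phi_{bd}k_{cd},\qquad S_{ab}=\tfrac12\left(\Phi_{ca}D_cv_b+\Phi_{cb}D_cv_a\right).
\end{equation}
The covariant derivatives are
\begin{equation}
\begin{aligned}
\nabla_ch_{ab}&=D_ck_{ab}+\Phi_{ca}v_b+\Phi_{cb}v_a, &\qquad \nabla_5h_{ab}&=-\Phi_{ad}k_{db}-\Phi_{bd}k_{ad},\\
\nabla_ch_{a5}&=D_cv_a-\Phi_{cb}\kappa_{ab}, & \nabla_5h_{a5}&=-\Phi_{ad}v_d,\\
\nabla_ch_{55}&=D_cf-2\Phi_{cb}v_b, & \nabla_5h_{55}&=0 .
\end{aligned}
\end{equation}
Squaring these, and integrating the cross terms by parts, we find
\begin{equation}
\begin{aligned}
\|\nabla h\|^2={}&\|Dk\|^2+2\|Dv\|^2+\|Df\|^2-8\langle\kappa,S\rangle\\
&+16\|v\|^2+2\|\kappa\|^2+2\|k\|^2-2\langle k,k^\Phi\rangle .
\end{aligned}
\end{equation}
The curvature term is
\begin{equation}
\int R_{ACBD}h^{AB}h^{CD}=\int R^B_{acbd}k^{ab}k^{cd}-3\langle k,k^\Phi\rangle+2\langle f,{\rm tr}\,k\rangle-2\|v\|^2 .
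\end{equation}
The base is a symmetric space, so its own Lichnerowicz operator acts on any tensor as the Casimir \cite{Koiso}. For $h$ in the representation $(j,l)$ this means $\|Dv\|^2=(H-6)\|v\|^2$, and
\begin{equation}
H\|h\|^2=\|Dk\|^2-2\int R^B_{acbd}k^{ab}k^{cd}+12\|k\|^2+2\|Dv\|^2+12\|v\|^2+\|Df\|^2 .
\end{equation}
Combining the last three equations gives
\begin{equation}\label{form}
\langle h,\Delta_Lh\rangle=H\|h\|^2+4\langle\kappa,\kappa^\Phi\rangle-8\langle\kappa,S\rangle+24\|v\|^2 .
\end{equation}

For $H=0$, invariance under the isotropy group $SO(2)\times SO(2)$ forces $v=0$, and leaves the two traceless tensors listed in (\ref{singlets}). They have opposite parity under $\sigma$, so each is an eigentensor. Eq.~(\ref{form}) gives $\lambda=4$ and $\lambda=20$, which reproduces their known dimensions $2$ and $6$.

Now let $h$ be traceless with $H\ge24$. Write $k=k_++k_--\frac14f\delta$, where $k_\pm$ are traceless and $k_\pm^\Phi=\pm k_\pm$. Then
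\begin{equation}
\|\kappa\|^2=\|k_+\|^2+\|k_-\|^2+\tfrac{25}4\|f\|^2,
\end{equation}
and (\ref{form}) becomes
\begin{equation}
\begin{aligned}
\langle h,(\Delta_L-10)h\rangle={}&(H-6)\|k_+\|^2+(H-14)\|k_-\|^2+\tfrac54(H+10)\|f\|^2\\
&+2(H+2)\|v\|^2-8\langle\kappa,S\rangle .
\end{aligned}
\end{equation}
For $H\geq20$ we have $H-14\ge\frac15(H+10)$. Using also $\|S\|\le\|Dv\|$, we obtain
\begin{equation}
\langle h,(\Delta_L-10)h\rangle\ge\frac{H+10}5\|\kappa\|^2-8\sqrt{H-6}\,\|\kappa\|\,\|v\|+2(H+2)\|v\|^2 .
\end{equation}
This quadratic form in $\|\kappa\|$ and $\|v\|$ is positive definite, because
\begin{equation}
(H+10)(H+2)-40(H-6)=(H-14)^2+64>0 .
\end{equation}
A traceless $h$ with $\kappa=v=0$ vanishes. Hence $\lambda>10$, which gives $m^2>2$ and $\Delta>2+\sqrt6$.

\section{The R-neutral two-forms}

An R-neutral two-form is $Y=\beta+\eta\wedge\alpha$, where $\beta$ and $\alpha$ are forms on the base. For $H=0$ the only possibilities are $J_1+J_2$, which is exact and hence pure gauge, and $J_1-J_2$. The latter is the only harmonic two-form, since $b_2(T^{1,1})=1$. So for $H>0$ we may assume $\mu\ne0$.

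We have $dY=d\beta+2J\wedge\alpha-\eta\wedge d\alpha$, and the equation $*dY=i\mu Y$ reads
\begin{equation}\label{beta}
i\mu\beta=-*_4d\alpha,\qquad i\mu\alpha=-*_4(d\beta+2J\wedge\alpha).
\end{equation}
Reversing the orientation would send $\mu\to-\mu$, which does not affect what follows. Let $I\alpha=*_4(J\wedge\alpha)$. Up to a sign this is the complex structure, so $I^2=-1$. Eliminating $\beta$ gives
\begin{equation}\label{alpha}
\mu^2\alpha=d^\dagger d\alpha+2i\mu I\alpha .
\end{equation}

Decompose $\alpha=df_1+Idf_2+\alpha_0$, where $\alpha_0$ and $I\alpha_0$ are both co-closed. The three terms are orthogonal, and $d^\dagger d$ acts on them as $0$, $H$ and $H$. The first two components of (\ref{alpha}) are
\begin{equation}
\mu^2f_1=-2i\mu f_2,\qquad \mu^2f_2=Hf_2+2i\mu f_1,
\end{equation}
which have a non-zero solution only for $\mu^2=H+4$. The third gives $\mu^2\mp2\mu=H$, on the eigenspaces $iI=\pm1$. Therefore
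\begin{equation}
|\mu|=\sqrt{H+4}\qquad\text{or}\qquad|\mu|=\sqrt{H+1}\pm1,
\end{equation}
in agreement with \cite{Ceresole}. For $H\ge24$ the dimension is $\Delta=2+|\mu+2|\ge|\mu|$. This exceeds $5$ except at $H=24$ and $\mu=-4$, where $\Delta=4$ and $\alpha$ is of the type $\alpha_0$.

The one-forms of weight zero in the $(1,1)$ are spanned by $c_2dc_1$, $c_1dc_2$ and their images under $I$. Those of the type $\alpha_0$ are spanned by
\begin{equation}
w=c_2\,dc_1-c_1\,dc_2
\end{equation}
and $Iw$. By (\ref{sigmaact}), $w$ is invariant under $\sigma$. Since $\sigma$ also preserves $I$, $\eta$ and $*_4$, eq.~(\ref{beta}) shows that the marginal mode $Y$ is even.

\section{Non-perturbative decays}

Horowitz, Orgera and Polchinski \cite{HOP} showed that non-supersymmetric free orbifolds $AdS_5\times S^5/\Z_k$ decay through a bubble of nothing, in which the Hopf circle shrinks smoothly. In family I the corresponding circle is the loop represented by $g^4$. It carries the monodromy $U^4=U\neq1$, so it cannot become contractible in a smooth solution without seven-branes. The direct analogue of their bubble is therefore absent.

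This does not prove stability. Bubbles containing seven-branes may exist, and corrections to the force on a D3-brane may allow branes to nucleate. The conjecture of \cite{OV} predicts that some decay occurs. For the bubble of \cite{HOP}, the rate per unit volume in a throat with an ultraviolet cutoff is exponentially small at large $N$. We expect the same of any semiclassical decay of our backgrounds, but we have not computed such rates.

\end{document}
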